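# Percolation in the stationary voter model in dimensions three and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the stationary measures of the nearest-neighbour voter model on $\mathbb Z^4$ have a non-trivial percolation phase transition. On $\mathbb Z^3$ we prove that the ones percolate at densities close to 1, and that the transition is non-trivial in every plane and slab. We also find the exact order of decay of connection probabilities at low density. One inequality is not proved: the absence of percolation at low density in the whole of $\mathbb Z^3$. We show that it would follow from total disconnectedness of the support of three-dimensional super-Brownian motion.

## 1. Introduction

Let $d\ge3$. Let $p$ be a symmetric, finitely supported probability on $\mathbb Z^d\setminus\{0\}$ whose support generates $\mathbb Z^d$. The main example is the nearest-neighbour kernel. In the voter model $(\xi_t)$ on $\{0,1\}^{\mathbb Z^d}$, each site $x$ copies the state of $y$ at rate $p(y-x)$. Started from the product measure of density $\alpha$, the process converges in law to a translation-invariant stationary measure $\mu_\alpha$ [Li]. These measures increase stochastically with $\alpha$, and exchanging zeros and ones maps $\mu_\alpha$ to $\mu_{1-\alpha}$.

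Call a site *open* if its state is 1. For $H\subset\mathbb Z^d$, let $\alpha_c(H)$ be the supremum of those $\alpha$ for which, $\mu_\alpha$-a.s., the open sites of $H$ have no infinite nearest-neighbour component. The problem is whether $0<\alpha_c(\mathbb Z^d)<1$. Correlations decay only like $|x|^{2-d}$, so neither inequality is automatic.

### Previous results

The question goes back to Lebowitz and Saleur [LS] and to Bricmont, Lebowitz and Maes [BLM]. Simulations [ML] suggest $\alpha_c(\mathbb Z^3)\approx0.1$.

Ráth and Valesin [RV1] proved $0<\alpha_c(\mathbb Z^d)<1$ for $d\ge5$, and for $d=3,4$ when the range of the kernel is sufficiently large. In these cases they bounded low-density connection probabilities by a stretched exponential. They left $d=3,4$ with small range open.

Later work shows that the threshold converges to that of Bernoulli percolation as the range tends to infinity [RV2], or as the rate of an added stirring does [ASSV]. To my knowledge, neither inequality was known for the nearest-neighbour model in $d=3$ or $d=4$.

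### New results

**Theorem 1.** For every kernel $p$ as above:

1. If $d\ge4$, then $0<\alpha_c(\mathbb Z^d)<1$.
2. If $d=3$, then $\alpha_c(\mathbb Z^3)<1$. Moreover, $0<\alpha_c(\mathbb Z^2\times\{-W,\dots,W\})<1$ for every $W\ge0$.

Write $|\cdot|$ for the supremum norm. An *$\ell$-path* is a sequence of sites whose steps have norm at most $\ell$. Fix integers $\ell\ge1$ and $W\ge0$, and set

$$
\begin{aligned}
H&=\mathbb Z^d, & k&=d, & \psi(n)&=n &&\text{if } d\ge4,\\
H&=\mathbb Z^2\times\{-W,\dots,W\}, & k&=2, & \psi(n)&=n/\log n &&\text{if } d=3.
\end{aligned}
$$

Let $\mathcal C_n$ be the event that an open $\ell$-path in $H$ joins $0$ to a site $x$ with $|x|\ge n$.

**Theorem 2.** There are $\alpha_0,c,C>0$ such that, for $0<\alpha\le\alpha_0$ and all large $n$,
$$\alpha^{C\psi(n)}\le\mu_\alpha(\mathcal C_n)\le e^{-c\psi(n)}.$$

This also improves the stretched exponential bound of [RV1] for $d\ge5$.

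For the remaining inequality, consider the following statement.

**(TD)** Super-Brownian motion in $\mathbb R^3$, started from any compactly supported finite measure, has a.s. totally disconnected closed support at time 1.

Its analogue is known for $d\ge4$ [Pe, Section III.6]. As far as I know it is open for $d=3$; see [PS]. A heuristic link with voter percolation was noted in [RV1]. We prove the following implication.

**Theorem 3.** Let $d=3$, and let the covariance matrix of $p$ be a multiple of the identity. If (TD) holds, then Theorem 2 holds with $H=\mathbb Z^3$, and hence $\alpha_c(\mathbb Z^3)>0$.

Theorems 1 and 2 do not use (TD).

### The idea

Maillard, Mountford and Schöpfer [MMS] studied the parabolic Anderson model with a voter catalyst. They showed that if $\int_0^\infty t\,p_t(0)\,dt=\infty$, then the coalescing walks issued from a time axis have zero density of distinct survivors. A positive density would force a loss at every time scale, and these losses would have an infinite sum.

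We apply this idea to *pairs* of walks issued from the *edges* of $H$. The integral above equals $\sum_x g(x)^2$, where $g$ is the Green function. The sum $\sum_{x\in H}g(x)^2$ diverges logarithmically in our two main cases, $\mathbb Z^4$ and slabs of $\mathbb Z^3$.

A long open path must often pass between two neighbouring sites that have different open ancestors $L^2$ time units in the past. At low density, each open ancestor costs a factor $L^{2-d}$. A box of side $L$ contains about $L^k$ edges of $H$. The resulting weight per box is $L^{k+4-2d}$, which equals 1 in both main cases. The small factor we need comes from counting only *distinct* ancestral pairs, whose density tends to zero. As in [MMS], a union bound over coarse-grained skeletons then finishes the proof.

## 2. Preliminaries

Let $B(x,r)=\{y\in\mathbb Z^d:|y-x|\le r\}$. For a function $v$, write $v(D)=\sum_{x\in D}v(x)$. Constants $c,C$ may depend on $p,\ell,W$. Further dependence is shown by subscripts.

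Give each site $x$ an independent Poisson process of arrows, pointing to $y$ at rate $p(y-x)$. Let $Y_t(x)$ be the position at time $t$ of the walker that starts at $x$ and follows the arrows. Walkers move independently until they meet, and then coalesce. We apply $Y_t$ to tuples entrywise and to sets elementwise. By duality, $\eta\circ Y_t$ has the law at time $t$ of the voter model started from $\eta$.

Let $X$ be a single walk from $0$, with transition probabilities $p_t$ and semigroup $P_t$. Its generator is $\Delta f(x)=\sum_yp(y-x)(f(y)-f(x))$. For all $A>0$, $t\ge1$ and $r\ge0$,

$$\mathbb P\Big(\sup_{s\le t}|X_s|\ge r\sqrt t\Big)\le C_Ae^{-Ar},\tag{1}$$

$$\mathbb P\Big(\sup_{s\le t}|X_s|\ge r\sqrt t,\ X_t=x\Big)\le C_At^{-d/2}e^{-Ar}.\tag{2}$$

For (1), apply Doob's inequality to $\exp(\pm AX_s^{(i)}/\sqrt t)$. For (2), the walk must move by $r\sqrt t/2$ during one half of $[0,t]$. Its increment over the other half is independent of this and has point probabilities at most $Ct^{-d/2}$.

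In particular $p_t(x)\le Ct^{-d/2}e^{-|x|/\sqrt t}$. Hence, for $v\ge0$ and $t\ge1$,

$$\|P_tv\|_\infty\le Ct^{-d/2}\sup_xv(B(x,\sqrt t)).\tag{3}$$

## 3. Distinct ancestral pairs have vanishing density

**Lemma 4.** For each $\Lambda\ge1$ there are $c_\Lambda,t_\Lambda>0$ with the following property. Let $t\ge t_\Lambda$, $M=t^{d/2-1}$ and $2\le q\le M$. Then every $D\subset\mathbb Z^d$ of diameter at most $\Lambda\sqrt t$ satisfies
$$\#D-\mathbb E\,\#Y_{2t}(D)\ge c_\Lambda\frac qM(\#D-q).$$

*Proof.* We may assume $\#D\ge q$. Start independent walks from $D$. Obtain the coalescing system by killing one walk whenever two living walks meet. Write $a\sim b$ if the independent walks from $a$ and $b$ meet during $[t,2t]$. In that case at least one of them is dead by time $2t$.

By the local limit theorem, the expected time that two walks spend together during $[t,2t]$ is at least $c'_\Lambda/M$. Given that they meet, it is at most $\int_0^\infty p_{2s}(0)\,ds<\infty$. So $\mathbb P(a\sim b)\ge c_1/M$, with $c_1=c_1(\Lambda)>0$.

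Condition on the walk from $a$, and let $J$ be its number of jumps in $[t,2t]$. Split $[t,2t]$ into at most $t+1+J$ intervals of length at most 1 on which this walk is constant. The walk from $b$ visits a given site $z$ during $[s,s+1]$ with probability at most $e\,p_{s+1}(z-b)$. Therefore, for distinct $a,b,b'$,
$$\mathbb P(a\sim b,\ a\sim b')\le Ct^{-d}\,\mathbb E(t+1+J)^2\le C_1/M^2.$$

Put $\kappa=\min\{1,c_1/(4C_1)\}$ and $g=\max\{2,\lfloor\kappa q\rfloor\}$. Then $g\le q$ and $g-1\ge\kappa q/4$. Choose at least $(\#D-q)/g$ disjoint groups of $g$ points of $D$. A given pair in a group is an isolated edge of the graph $\sim$ on that group with probability at least
$$c_1/M-2(g-2)C_1/M^2\ge c_1/(2M).$$
Different isolated edges give different deaths. So the expected number of deaths is at least $(\#D-q)(g-1)c_1/(4M)$. ∎

We also need the density bound of Bramson and Griffeath [BG]:

$$\rho(t):=\mathbb P(0\in Y_t(\mathbb Z^d))\le C/t.\tag{4}$$

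For our kernels it follows from Lemma 4. Given a time $u$, take $t=t_*/\rho(u)$, where $t_*$ is a large constant. Tile $\mathbb Z^d$ by cubes of side $\lceil\sqrt t\rceil$. Each cube contains on average at least $2M$ points of $Y_u(\mathbb Z^d)$. Lemma 4 with $q=M$ and translation invariance give
$$\rho(u+2t_*/\rho(u))\le(1-c)\rho(u).$$
Set $u_0=0$ and $u_{j+1}=u_j+2t_*/\rho(u_j)$. Summing a geometric series gives $u_{j+1}\le C/\rho(u_j)$. Since $\rho$ is non-increasing, (4) follows.

The next lemma is our version of the zero-density argument of [MMS].

**Lemma 5.** Let $m\in\{1,2\}$, and suppose that $k':=m(d-2)\le d$. Put $Q_n=\{0,\dots,n-1\}^{k'}\times\{0\}^{d-k'}$. Let $E_n$ be a set of $m$-tuples of sites. Suppose that in each tuple the first entry is within distance $w$ of $Q_n$, and the entries are within distance $w$ of each other. Then, for $n\ge2$,
$$\mathbb E\,\#Y_{n^2}(E_n)\le C_w\,n^{k'}/\log n.$$

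*Proof.* Constants in this proof may depend on $w$. The function $\theta(t)=n^{-k'}\mathbb E\,\#Y_t(E_n)$ is non-increasing and bounded by a constant $C_0$. We show that there is $s_0$ such that, for all sufficiently large $\Gamma\ge1$ and all $s\in[s_0,n]$,

$$\theta(s)\le\Gamma/\log s\quad\Longrightarrow\quad\theta(s^2)\le\Gamma/\log s^2.\tag{5}$$

This suffices. Take $\Gamma\ge C_0\log s_0$ and iterate (5) along $s_0,s_0^2,s_0^4,\dots$ until the first term exceeding $n$. If $n\ge s_0$, that term is at most $n^2$, so $\theta(n^2)\le\Gamma/\log n$. For $n<s_0$ this bound is trivial.

Put $a=\Gamma/\log s$. Suppose that $\theta(s)\le a$ but $\theta(s^2)>a/2$. Fix $t\in[s^{3/2},s^2]$ and let $M=t^{d/2-1}$. No constant below depends on $\Gamma$.

*Step 1: many tuples remain nearby.* Call a tuple of $Y_t(E_n)$ *near* if it is the image of some tuple of $E_n$ whose entries $x$ all satisfy $|Y_t(x)-x|\le\Lambda\sqrt t$. Any other tuple arises in one of two ways:

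- from a tuple of $E_n$ with an entry displaced by more than $\Lambda\sqrt t/2$ at time $s$;
- from a tuple of $Y_s(E_n)$ with an entry displaced by more than $\Lambda\sqrt t/2$ between times $s$ and $t$.

By the Markov property and Chebyshev's inequality, their expected number is at most $Cn^{k'}\Lambda^{-2}(s/t+\theta(s))$. Now $s/t\le s^{-1/2}\le a$. So we can fix $\Lambda$ to make this bound at most $an^{k'}/4$. The expected number of near tuples is then at least $an^{k'}/4$.

*Step 2: near tuples form few bundles.* If $m=2$, bundle together the near tuples with the same first entry. Since $\sqrt t\le n$, first entries lie in a deterministic set of at most $Cn^{k'}t^{(d-k')/2}$ sites. By (4), the expected number of bundles is at most
$$Cn^{k'}t^{(d-k')/2-1}=Cn^{k'}/M.$$

If $m=1$, bundle the near points using a tiling by cubes of side $\lceil\sqrt t\rceil$. There are at most $Cn^{k'}t^{-k'/2}=Cn^{k'}/M$ bundles.

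In both cases the expected number of bundles is at most $C_2n^{k'}/M$, where we may take $C_2\ge C_0$. The last entries of the tuples in one bundle are distinct and form a set of diameter at most $C\sqrt t$.

*Step 3: every time scale causes a loss.* Take $q=aM/(8C_2)$. Since $a<2C_0$, we have $q\le M$. Since $aM\ge s^{3/4}/\log s$, we have $q\ge2$ if $s_0$ is large. Condition on the arrows up to time $t$, and apply Lemma 4 to the last entries of each bundle. Merging between different bundles only increases the loss, so
$$\theta(t)-\theta(3t)\ge c\,\frac qM\Big(\frac a4-\frac{qC_2}M\Big)=c_2a^2.$$

There are at least $(\log s)/3$ times of the form $t=3^js^{3/2}$ in $[s^{3/2},s^2]$. Summing over them gives $a\ge\theta(s)\ge c_2a\Gamma/3$. This is impossible if $\Gamma>3/c_2$, which proves (5). ∎

## 4. An exponential moment bound

The next lemma captures the cost $L^{2-d}$ of an open ancestor. Its proof adapts the classical small-data supersolution for $\partial_tu=\Delta u+u^2$ [We]. Write $\langle v,\eta\rangle=\sum_xv(x)\eta(x)$.

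**Lemma 6.** Let $v\ge0$ be finitely supported, with $\|v\|_\infty\le\frac12$ and $\int_0^\infty\|P_tv\|_\infty\,dt\le\frac16$. Then
$$\int e^{\langle v,\eta\rangle}\,\mu_\alpha(d\eta)\le e^{4\alpha\|v\|_1}.$$

*Proof.* Let $\mathcal L$ be the voter generator, and let $\varphi$ be summable with $0\le\varphi\le b\le1$. We use $e^z-1\le z+z^2$ for $|z|\le1$, the bound $(\eta(y)-\eta(x))^2\le\eta(x)+\eta(y)$, and the symmetry of $p$. These give

$$
\begin{aligned}
e^{-\langle\varphi,\eta\rangle}\mathcal Le^{\langle\varphi,\eta\rangle}
&=\sum_{x,y}p(y-x)\big(e^{\varphi(x)(\eta(y)-\eta(x))}-1\big)\\
&\le\langle(1+b)\Delta\varphi+2b\varphi,\ \eta\rangle.
\end{aligned}\tag{6}
$$

Define
$$b(t)=2\|P_tv\|_\infty,\qquad\tau(t)=\int_0^tb(s)\,ds,\qquad\varphi_t=e^{2\tau(t)}P_{t+\tau(t)}v.$$
Since $e^{2\tau(t)}\le e^{2/3}<2$, we have $\varphi_t\le b(t)\le1$ and $\|\varphi_t\|_1\le2\|v\|_1$. Also, in $\ell^1$,
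$$\partial_t\varphi_t=(1+b(t))\Delta\varphi_t+2b(t)\varphi_t.$$

By (6), the function $s\mapsto\mathbb Ee^{\langle\varphi_{t-s},\xi_s\rangle}$ is non-increasing on $[0,t]$. Starting from the product measure, we obtain
$$\mathbb Ee^{\langle v,\xi_t\rangle}\le\prod_x\big(1+\alpha(e^{\varphi_t(x)}-1)\big)\le e^{2\alpha\|\varphi_t\|_1}\le e^{4\alpha\|v\|_1}.$$
Let $t\to\infty$. ∎

## 5. Skeletons and renormalisation

Our skeletons are a variant of the tree embeddings of [Sz, Ra]. Thinning them by a logarithm in $d=3$ is inspired by work on the Gaussian free field [GRS].

A *$j$-cube* is any translate of $\{0,\dots,2^j-1\}^d$. A set *crosses* a cube if it contains a 1-path inside the cube joining two opposite faces. For a 0-cube, this means that the set contains its single site. For finite $S$, put $f_S(r)=\max_z\#(S\cap B(z,r))$.

For $h\ge1$, let $N_h=2^{h-\gamma}$, where $\gamma=0$ if $d\ge4$ and $\gamma=\lfloor\log_2h\rfloor$ if $d=3$. Thus $N_h\ge c\,\psi(2^h)$.

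**Lemma 7.** There is $K=K(d)\ge1$ with the following property. Each $h$-cube has a family of at most $K^{N_h}$ subsets, called *skeletons*, such that every set crossing the cube contains a skeleton. Each skeleton $S$ has $N_h$ points and satisfies

$$f_S(r)\le Kr\quad(r\ge1),\qquad\int_1^\infty f_S(r)\,r^{1-d}\,dr\le K.\tag{7}$$

*Proof.* For $0\le j\le h$, let $b_j=2^{\max\{\lfloor j/2\rfloor,\,j-\gamma\}}$. Then $b_0=1$, $b_h=N_h$ and $b_{j+1}/b_j\in\{1,2\}$. Put $b_j=b_h$ for $j>h$.

Start with the given $h$-cube. For $j=h-1,\dots,0$, choose $b_{j+1}/b_j$ disjoint $j$-cubes inside each chosen $(j+1)$-cube. A skeleton is any set of 0-cubes obtained in this way.

There are $N_h/b_j$ chosen $j$-cubes, and each has at most $2^{(j+1)d}$ positions in its parent. Since $\sum_{j<h}(j+1)/b_j\le C$, there are at most $e^{CN_h}$ skeletons.

The chosen $j$-cubes are disjoint, so a ball of radius $2^j$ meets at most $C$ of them. Hence $f_S(2^j)\le Cb_j$ for all $j\ge0$. Now $b_j\le2^j$ and $\sum_jb_j2^{-j(d-2)}\le C$; for $d=3$ the latter uses $(h+1)2^{-\gamma}\le4$. This gives (7).

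It remains to show that a set crossing a $(j+1)$-cube crosses two disjoint $j$-cubes inside it. Say the crossing path joins the faces $x_1=0$ and $x_1=2^{j+1}-1$. Follow it from the first face until its diameter first equals $2^j-1$. This piece lies in the half $x_1<2^j$, and it crosses a $j$-cube contained in that half. Do the same from the other end. ∎

From now on, $L\ge1$ is an integer, $T=L^2$, and $\eta\sim\mu_\alpha$ is independent of the arrows. By stationarity, $\xi:=\eta\circ Y_T$ has law $\mu_\alpha$. For $z\in\mathbb Z^d$ and integers $\lambda\ge1$, put
$$R(z,\lambda)=B(Lz,3\lambda L),\qquad U(z,\lambda)=\lambda^{-d}L^{-2}\,\eta(R(z,\lambda)).$$

**Proposition 8.** There are $\delta,\beta>0$, depending only on $p$, with the following property. Let $\alpha\le L^{2-d}$. Suppose that each event $G(z,\lambda)$ is determined by $\eta$ and the arrows from sites of $R(z,\lambda)$, and that

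$$\mathbb P(G(z,\lambda)\mid\eta)\le e^{-\beta\lambda+\delta U(z,\lambda)}.\tag{8}$$

Call $z$ *bad* if $G(z,\lambda)$ occurs for some $\lambda$. Then, for $r\ge2$, the probability that a 1-path of bad sites with diameter at least $r$ starts in $B(0,r)$ is at most $Cr^de^{-c\psi(r)}$.

*Proof.* Choose $h$ with $2^h\le r<2^{h+1}$, and put $N=N_h$. Such a path crosses one of at most $Cr^d$ given $h$-cubes. So it suffices to show that the bad sites cross a given $h$-cube with probability at most $e^{-N}$.

Fix a skeleton $S$, and suppose that all its sites are bad. For each $z\in S$, choose $\lambda_z$ such that $G(z,\lambda_z)$ occurs. Go through $S$ in order of decreasing $\lambda_z$, and keep $z$ if $R(z,\lambda_z)$ is disjoint from the boxes already kept. Let $I$ be the set of kept sites. The balls $B(z,6\lambda_z)$, $z\in I$, cover $S$. By (7),

$$\sum_{z\in I}\lambda_z\ge N/(6K).\tag{9}$$

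Now fix a deterministic $I\subset S$ and $(\lambda_z)_{z\in I}$ for which the boxes are disjoint. Given $\eta$, the events $G(z,\lambda_z)$ are independent. Therefore

$$\mathbb P\Big(\bigcap_{z\in I}G(z,\lambda_z)\Big)\le e^{-\beta\sum\lambda_z}\,\mathbb Ee^{\langle v,\eta\rangle},\qquad v=\delta L^{-2}\sum_{z\in I}\lambda_z^{-d}\mathbf 1_{R(z,\lambda_z)}.\tag{10}$$

We check the hypotheses of Lemma 6. Clearly $\|v\|_\infty\le\delta L^{-2}$, and each box carries $v$-mass at most $7^d\delta L^{d-2}$.

Consider a ball $B(x,sL)$ with $s\ge1$. A box with $\lambda_z\le s$ that meets it has $|Lz-x|\le4sL$, so there are at most $Cf_S(s)$ such boxes. On the boxes with $\lambda_z>s$ we have $v\le\delta L^{-2}s^{-d}$. Together these give
$$v(B(x,sL))\le C\delta L^{d-2}f_S(s).$$

Use the bound on $\|v\|_\infty$ for $t\le L^2$, and use (3) with $t=s^2L^2$ for larger $t$. By (7),
$$\int_0^\infty\|P_tv\|_\infty\,dt\le\delta+C\delta\int_1^\infty f_S(s)\,s^{1-d}\,ds\le C_3\delta.$$
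Fix $\delta$ so that $C_3\delta\le1/6$ and $4\cdot7^d\delta\le1$. Since $\alpha L^{d-2}\le1$, Lemma 6 gives $\mathbb Ee^{\langle v,\eta\rangle}\le e^N$.

For $\beta\ge2$, the sum of $e^{-\beta\sum\lambda_z}$ over all $I$ and $(\lambda_z)$ satisfying (9) is at most
$$e^{-\beta N/(12K)}\Big(1+\sum_{\lambda\ge1}e^{-\beta\lambda/2}\Big)^N\le2^Ne^{-\beta N/(12K)}.$$
Summing (10) over these choices and over skeletons bounds the crossing probability by $(2eKe^{-\beta/(12K)})^N$. This is at most $e^{-N}$ for large $\beta$. ∎

## 6. Proofs of Theorems 1 and 2

### Upper bound in Theorem 2

*Step 1: one representative for each ancestral pair.* An *edge* is a pair $e=(x,y)\in H^2$ with $|x-y|\le\ell$. Tile $\mathbb Z^k$ by cubes of side $n_0$. A *patch* consists of the edges $(x,y)$ for which the first $k$ coordinates of $x$ lie in one tile. Put $t_0=n_0^2$, and assume $L\ge2(n_0+2W+\ell)$. The constants in Steps 1 and 2 do not depend on $n_0$ or $L$.

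Call a patch *tame* if every walker started from an endpoint of one of its edges stays within distance $L/2$ of its starting point up to time $t_0$. In a tame patch, an edge is a *leader* if it is lexicographically first among the edges of the patch with the same image under $Y_{t_0}$. In any other patch, all edges are leaders. Two facts follow.

- Every edge has the same image under $Y_T$ as some leader.
- Whether $(x,y)$ is a leader is determined by the arrows from $B(x,L)$ up to time $t_0$.

Write $\varepsilon n_0^k$ for the expected number of leaders in a patch. We claim that

$$\varepsilon L^{k+4-2d}\ \text{ can be made arbitrarily small by choosing } n_0\text{, and then } L\text{, large.}\tag{11}$$

For $d\ge5$, the exponent is negative and $\varepsilon\le C$. For $d=3,4$ we have $k=2(d-2)$, so the exponent is zero. In these cases Lemma 5 with $m=2$ gives
$$\varepsilon\le C/\log n_0+C\,\mathbb P(\text{the patch is not tame}).$$
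The last probability tends to 0 as $L\to\infty$. This proves (11).

*Step 2: the events.* For $e=(x,y)$, let $\lambda(e)$ be the least integer $\lambda\ge1$ such that both walkers stay in $B(x,\lambda L)$ up to time $T$. Let $G(z,\lambda)$ be the event that some leader $e=(x,y)$ satisfies
$$|x-Lz|\le2\lambda L,\qquad\lambda(e)=\lambda,\qquad Y_T(x)\ne Y_T(y),\qquad\xi(x)=\xi(y)=1.$$
This event is determined by $\eta$ and the arrows from $R(z,\lambda)$. Both $Y_T(x)$ and $Y_T(y)$ lie in that box.

For distinct sites $u,u'$, we claim that

$$\mathbb P\big(e\text{ is a leader},\ \lambda(e)=\lambda,\ Y_T(e)=(u,u')\big)\le CL^{-2d}\min\{\mathbb P(e\text{ is a leader}),\ C_Ae^{-A\lambda}\}.\tag{12}$$

Since $u\ne u'$, the two walkers have not met, so each estimate can be made with independent walks. For the first bound, apply the Markov property at time $t_0$ and use $p_{T-t_0}\le CL^{-d}$. For the second, drop the leader condition. If $\lambda\ge2$, one walker moves by at least $(\lambda-2)L$, so (2) applies. The case $\lambda=1$ follows from $p_T\le CL^{-d}$.

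The edges with $|x-Lz|\le2\lambda L$ lie in at most $C(\lambda L/n_0)^k$ patches. Sum (12) over these edges and over all $u\ne u'$ in $R(z,\lambda)$ with $\eta(u)=\eta(u')=1$. Using $U^2\le2\delta^{-2}e^{\delta U}$ and $k+4-2d\le0$, we get

$$
\begin{aligned}
\mathbb P(G(z,\lambda)\mid\eta)
&\le C(\lambda L)^kL^{-2d}\min\{\varepsilon,C_Ae^{-A\lambda}\}\;\eta(R(z,\lambda))^2\\
&\le C\lambda^{3d}\min\{\varepsilon L^{k+4-2d},\ C_Ae^{-A\lambda}\}\;e^{\delta U(z,\lambda)}.
\end{aligned}
$$

Take $A=\beta+1$. The second term in the minimum gives (8) for all $\lambda$ above a constant $\lambda_0$. By (11), we can fix $n_0$ and $L$ so that the first term gives (8) for all $\lambda\le\lambda_0$. Proposition 8 now applies whenever $\alpha\le\alpha_0:=L^{2-d}$.

*Step 3: open paths give bad paths.* By (1), outside an event of probability $Cn^de^{-n/(4L)}$, every $x\in B(0,n+\ell)$ satisfies $|Y_T(x)-x|\le n/4$. Assume this, and assume that $\mathcal C_n$ occurs.

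Take an open $\ell$-path $0=x_0,\dots,x_J$ in $H$ with $n\le|x_J|\le n+\ell$. Put $u_j=Y_T(x_j)$ and $z_j=\lfloor u_j/L\rfloor$, rounding each coordinate. Then
$$|z_0|\le n/(4L)+1,\qquad|z_J-z_0|\ge n/(2L)-1.$$

If $u_j=u_{j+1}$, then $z_j=z_{j+1}$. Otherwise, choose a leader $e=(x,y)$ with $Y_T(e)=(u_j,u_{j+1})$. Both of its endpoints are open, because $\eta(u_j)=\eta(u_{j+1})=1$. Hence
$$\{z:|x-Lz|\le2\lambda(e)L\}$$
is a box of bad sites, and it contains $z_j$ and $z_{j+1}$.

Thus a 1-path of bad sites joins $z_0$ to $z_J$. For large $n$, Proposition 8 with $r=n/(3L)$ gives
$$\mu_\alpha(\mathcal C_n)\le Cn^d\big(e^{-n/(4L)}+e^{-c\psi(n/(3L))}\big).$$
Since $L$ is now fixed, this is the required bound. ∎

### Lower bound in Theorem 2

Let $D=\{0,\dots,n\}\times\{0\}^{d-1}$. By duality, monotonicity of $\#Y_t(D)$ and Jensen's inequality, for every $s\ge0$,
$$\mu_\alpha(\mathcal C_n)\ge\mu_\alpha(\xi\equiv1\text{ on }D)=\lim_{t\to\infty}\mathbb E\,\alpha^{\#Y_t(D)}\ge\alpha^{\mathbb E\#Y_s(D)}.$$
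For $d\ge4$, take $s=0$. For $d=3$, take $s=(n+1)^2$ and use Lemma 5 with $m=1$. ∎

### Proof of Theorem 1

Theorem 2 and translation invariance give $\alpha_c(H)>0$. For a slab, apply the theorem with $2W$ in place of $W$ to cover all starting sites.

It remains to show that, for $\alpha\ge1-\alpha_0$, the open sites percolate in the plane $\mathbb Z^2\times\{0\}^{d-2}$. Suppose that they do not. By planar duality, every square $[-r,r]^2$ is then surrounded by a closed 1-path of zeros in the plane. This circuit contains a point $(j,0)$ with $j>r$, and it reaches distance at least $j$ from that point.

The zeros have law $\mu_{1-\alpha}$. By Theorem 2 with $\ell=1$, such a circuit exists with probability at most $\sum_{j>r}e^{-c\psi(j)}$ for large $r$. This tends to 0, so the open sites percolate in the plane almost surely. ∎

## 7. Proof of Theorem 3

Let $d=3$. We first need a bound on how far a family can spread.

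**Lemma 9.** For $A>0$, $t\ge1$, $r\ge0$ and $u\in\mathbb Z^3$,
$$\mathbb P\Big(\exists x:\ Y_t(x)=u,\ \sup_{s\le t}|Y_s(x)-x|\ge r\sqrt t\Big)\le C_At^{-1}e^{-Ar}.$$

*Proof.* For $r\le1$, use (4). For $r>1$, put $t_j=2^{-j}t$ for $0\le j\le J$, where $t_J\in[1,2)$, and put $t_{J+1}=0$. During some interval $[t_{j+1},t_j]$, the walker moves by at least $(1-2^{-1/4})\,r\,2^{j/4}\sqrt{t_j}$.

Sum over its position at time $t_{j+1}$. By the Markov property and translation invariance, the contribution of $j$ is at most $\rho(t_{j+1})$ times the probability that a single walk makes such a move. By (1) and (4), this is at most $C_A2^jt^{-1}\exp(-Ar2^{j/4})$. Now sum over $j$. ∎

We use the following theorem of Cox, Durrett and Perkins [CDP, Theorem 1.2]. For a kernel as in Theorem 3, consider voter models started with finitely many ones, and put
$$Z_t^L=L^{-2}\sum_x\xi_{tL^2}(x)\,\delta_{x/L}.$$
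If $Z_0^L$ converges weakly to a finite measure $\nu$, then $Z^L$ converges in law, in Skorokhod space, to a super-Brownian motion $Z$ started from $\nu$. Its branching rate and diffusion coefficient are positive constants depending on $p$.

We also use the standard fact that $t\mapsto\mathbb P(Z_t(O)=0)$ is continuous on $(0,\infty)$ for each open ball $O$. Indeed, this probability equals $\exp(-\int u_t\,d\nu)$, where $u_t\le C/t$ solves the log-Laplace equation for $t>0$; see [Pe].

**Lemma 10.** Assume (TD), and fix $K_0$. Start the voter model from at most $K_0L^2$ ones, all in $B(0,K_0L)$. Consider the event that, at time $L^2$, the ball $B(0,2L)$ contains an open $\ell$-path of diameter at least $L/2$. Its probability tends to 0 as $L\to\infty$, uniformly over these initial states.

*Proof.* Suppose that along some sequence the probabilities are at least $\varepsilon_0>0$. Pass to a subsequence along which $Z_0^L\to\nu$. Let $F_L=\operatorname{supp}Z_1^L$.

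The closed subsets of $\mathbb R^3$ form a compact metrisable space in the Fell topology. By taking a further subsequence and using Skorokhod representation, we may assume that $(Z^L,F_L)\to(Z,F)$ almost surely. Clearly $\operatorname{supp}Z_1\subset F$. We show that equality holds.

Let $O$ be an open ball and let $0<s<1$. The Markov property, duality and Lemma 9 give, for large $L$,
$$\mathbb P(F_L\cap O\ne\emptyset)\le\mathbb E\Big[1\wedge Cs^{-1}\int e^{-\operatorname{dist}(y,O)/\sqrt s}\,Z^L_{1-s}(dy)\Big].$$
Let $L\to\infty$, and write $O^\epsilon$ for the open $\epsilon$-neighbourhood of $O$. Then
$$\mathbb P(F\cap O\ne\emptyset)\le\mathbb P(Z_{1-s}(O^\epsilon)>0)+Cs^{-1}e^{-\epsilon/\sqrt s}\,\nu(\mathbb R^3).$$
Letting $s\to0$ and then $\epsilon\to0$ gives
$$\mathbb P(F\cap O\ne\emptyset)\le\mathbb P(\operatorname{supp}Z_1\cap\overline O\ne\emptyset).$$

For each centre, we may replace $\overline O$ by $O$ for all but countably many radii. Hence $F$ and $\operatorname{supp}Z_1$ a.s. meet the same balls from a countable base, so they coincide.

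With probability at least $\varepsilon_0$, infinitely many $F_L$ contain a chain in $[-2,2]^3$ with steps at most $\ell/L$ and diameter at least $1/2$. A subsequential Hausdorff limit of these chains is a connected subset of $F$ with diameter at least $1/2$. This contradicts (TD). ∎

*Proof of Theorem 3.* Let $\lambda(x)$ be the least integer $\lambda\ge1$ such that the walker from $x$ stays in $B(x,\lambda L)$ up to time $T$. For an integer $\lambda_0$ chosen below, define $G(z,\lambda)$ as follows.

- For $\lambda>\lambda_0$: some open $x\in B(Lz,2L)$ has $\lambda(x)=\lambda$.
- For $\lambda=\lambda_0$: the ball $B(Lz,2L)$ contains an open $\ell$-path of diameter at least $L/2$, all of whose sites have $\lambda(x)\le\lambda_0$.
- For $\lambda<\lambda_0$: the event is empty.

Each event is determined by $\eta$ and the arrows from $R(z,\lambda)$.

For $\lambda>\lambda_0$, Lemma 9 gives
$$\mathbb P(G(z,\lambda)\mid\eta)\le C_A\lambda^3e^{-A\lambda}\,U(z,\lambda).$$
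With $A=\beta+1$, this implies (8) once $\lambda_0$ is a large constant, independent of $L$.

For $\lambda=\lambda_0$, (8) is trivial if $\delta U(z,\lambda_0)\ge\beta\lambda_0$. Otherwise $\zeta=\eta\mathbf 1_{R(z,\lambda_0)}$ has at most $\beta\lambda_0^4\delta^{-1}L^2$ ones, and the path in question is open in $\zeta\circ Y_T$. Lemma 10 then gives (8) for large $L$. Fix such an $L\ge2\ell$.

Let $x$ lie on an open $\ell$-path of diameter at least $2L$. Then $B(x,L)$ contains a piece of this path with diameter at least $L/2$, so $\lfloor x/L\rfloor$ is bad. As $x$ runs along the path, these bad sites form a 1-path. Proposition 8 gives the upper bound of Theorem 2 for $H=\mathbb Z^3$ and $\alpha\le1/L$. The lower bound is unchanged. ∎
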